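# A short proof of the limit theorem for quadratic forms of heavy-tailed self-normalized vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Heiny and Yao found the limit law of $y^\top A_ny$, where $y$ is a self-normalized vector of i.i.d. variables with tail index $\alpha\in(0,2)$. We derive their theorem from one exact identity at finite $n$ and dominated convergence. The proof uses no mixed moments, stable laws or point processes. It also weakens their condition on unbounded diagonals, and gives Hölder continuity of the $\alpha$-heavy Marčenko–Pastur law away from zero.

## 1. The theorem and its known proofs

Let $X_1,X_2,\dots$ be i.i.d. copies of $\xi$, where $\mathbb P(|\xi|>x)=x^{-\alpha}L(x)$, $L$ is slowly varying and $0<\alpha<2$. Put
$$\beta=\frac\alpha2,\qquad W_j=X_j^2,\qquad y_j=\frac{X_j}{\sqrt{W_1+\dots+W_n}}\quad(j\le n).$$
We set $0/0=0$. This matters only on an event of probability $\mathbb P(\xi=0)^n\to0$.

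Let $A_n=(a_{ij})$ be a possibly random $n\times n$ Hermitian matrix independent of $y$. Write
$$a_j=a_{jj},\qquad \nu_n=\frac1n\sum_j\delta_{a_j},\qquad D_n=\sum_ja_jy_j^2=\frac{\sum_j a_jW_j}{\sum_j W_j}.$$

**Theorem 1.** Suppose that $\nu_n$ converges weakly almost surely to a deterministic probability measure $\nu$. Suppose also that one of the following holds almost surely:

- **(B)** $M:=\limsup_n\max_j|a_j|<\infty$;
- **(U)** $\limsup_n n^{-1}\sum_j|a_j|^\kappa<\infty$, for some fixed $\kappa>\beta$.

Then:

**(a)** $D_n$ converges in distribution to the law $\mu$ determined by
$$\int\frac{\mu(dx)}{z-x}=\frac{\int(z-x)^{\beta-1}\,\nu(dx)}{\int(z-x)^{\beta}\,\nu(dx)},\qquad z\in\mathbb C\setminus\mathbb R, \tag{1}$$
with principal branches of the powers.

**(b)** Under (B), $\mu$ is supported in $[-M,M]$ and is determined by its moments
$$m_\ell=\ell\sum_{r=1}^{\ell}\frac{\beta^{r-1}}r\sum_{\substack{k_1,\dots,k_r\ge1\\k_1+\dots+k_r=\ell}}c_{k_1}\cdots c_{k_r},\qquad c_k=\frac{\Gamma(k-\beta)}{\Gamma(1-\beta)\,k!}\int x^k\,\nu(dx).$$

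**(c)** If $\xi$ is symmetric and $\mathbb E\sum_{i\ne j}|a_{ij}|^2=o(n^2)$, then $y^\top A_ny$ also converges in distribution to $\mu$.

Case (B) is the main theorem of Dong, Heiny and Yao [DHY, Theorem 3.1 and Corollary 3.3]. Their Theorem 3.9 allows unbounded diagonals when $|x|$ is asymptotically uniformly integrable under $\nu_n$. That condition implies (U) with $\kappa=1$. Real values of $z$ in (1) are discussed in Section 4.

### Previous proofs

I know of three routes to this limit law.

1. **Moments.** The proof in [DHY] imports the asymptotics of all mixed moments of $y_1^2,\dots,y_n^2$ from Albrecher and Teugels [AT]. It then expands $\mathbb ED_n^\ell$, applies the method of moments, and resums the moments to reach (1).
2. **Stable limits.** For i.i.d. coefficients $a_j$, convergence is due to Breiman [Br]. Kevei and Mason [KM] reduced his hypothesis to a moment of order greater than $\beta$. One proves a stable limit theorem for $\sum_j(a_j-x)W_j$ and computes the probability that the limit is negative. This gives the distribution function, from which (1) must still be derived.
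3. **Poisson–Dirichlet limits.** One proves that the ranked weights $y_j^2$ converge to $\mathrm{PD}(\beta,0)$ and transfers this to weighted means; see [Le, Theorem 1.1] for i.i.d. coefficients. One then computes the transform of a Poisson–Dirichlet mean. In that setting (1) goes back to Lamperti [La] for two-point $\nu$; see [BPY, TVY, RB] and the survey [Pi] for extensions.

Each route needs a limit theorem and then a separate computation to identify the transform.

### What is new

Lemma 3 below does both jobs at once, directly for triangular arrays. Its only asymptotic input is the textbook Lemma 2, which we also prove. **Section 2 is the entire proof of the main theorem of [DHY].**

Sections 3–5 are complements. They treat condition (U), the density of $\mu$, and the application to random matrices. Condition (U) and the Hölder bound in Section 5 strengthen the corresponding results of [DHY].

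The individual tools are classical. The formula $1/x=\int_0^\infty e^{-tx}dt$ is standard for self-normalized sums [AT], and its gamma-integral version is applied to stable processes in [TVY]. Independent exponential times are standard in the theory of arcsine laws [BPY]. The simplification comes from writing the finite-$n$ transform in the form (4).

## 2. Proof of the main theorem

Let $\bar F(x)=\mathbb P(W_1>x)$, so that $\bar F(ux)/\bar F(x)\to u^{-\beta}$ as $x\to\infty$. Define
$$h(t)=-\log\mathbb Ee^{-tW_1}.$$
This function is continuous and strictly increasing on $[0,\infty)$, smooth on $(0,\infty)$, and $h(0)=0$. The first lemma records Potter's bound and a consequence of Karamata's Abelian theorem [BGT].

**Lemma 2.** For each $q\in(\beta,1)$ there is a constant $C$ such that
$$\bar F(ux)\le Cu^{-q}\bar F(x)\qquad(0<u\le1,\ x\ge0). \tag{2}$$
Moreover, uniformly for $b$ in compact subsets of $(0,\infty)$,
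$$h(bt)/h(t)\to b^\beta\qquad(t\downarrow0). \tag{3}$$

*Proof.* Choose $x_0>0$ with $\bar F(v)\le2^q\bar F(2v)$ for $v\ge x_0$. Iteration gives $\bar F(v)\le(2x/v)^q\bar F(x)$ for $x_0\le v\le x$. Applying this to $\max(ux,x_0)$ and $\max(x,x_0)$ gives (2) with $C=2^q/\bar F(x_0)$.

By (2) and dominated convergence, as $t\downarrow0$,
$$h(t)\sim\mathbb E[1-e^{-tW_1}]=\int_0^\infty e^{-u}\bar F(u/t)\,du\sim\Gamma(1-\beta)\bar F(1/t).$$
This gives (3) pointwise. The convergence is locally uniform because the functions are monotone in $b$ and the limit is continuous. ∎

**Lemma 3 (key lemma).** Fix $0<c\le d<\infty$. Uniformly in $b_1,\dots,b_n\in[c,d]$, as $n\to\infty$,
$$\mathbb E\,\frac{\sum_jW_j}{\sum_jb_jW_j}=\frac{\sum_jb_j^{\beta-1}}{\sum_jb_j^{\beta}}+o(1).$$

*Proof.* It suffices to treat an arbitrary choice of $b_1,\dots,b_n$ for each $n$. Call the ratio on the right $r_n$, and put
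$$\Lambda(t)=\sum_jh(b_jt),\qquad N(t)=\sum_j\frac{h(b_jt)}{b_j}.$$
Let $Z$ be a standard exponential variable, the same for all $n$, and let
$$\tau=\sup\{t:\Lambda(t)<Z\}\in(0,\infty].$$
Then $\mathbb P(\tau>t)=e^{-\Lambda(t)}$ and $\Lambda(\tau)\le Z$, with equality if $\tau<\infty$. Values at $\infty$ are understood as limits.

By independence, $\mathbb E\big[W_je^{-t\sum_kb_kW_k}\big]=h'(b_jt)e^{-\Lambda(t)}$. Sum over $j$ and integrate over $t$. Tonelli's theorem gives the exact identity
$$\boxed{\ \mathbb E\,\frac{\sum_jW_j}{\sum_jb_jW_j}=\int_0^\infty N'(t)\,\mathbb P(\tau>t)\,dt=\mathbb E\,N(\tau).\ } \tag{4}$$

Fix the value of $Z$. Since $\Lambda(t)\ge nh(ct)\to\infty$ for every $t>0$, we have $\tau\to0$. By (3), $h(b_j\tau)=h(\tau)\,b_j^\beta\,(1+o(1))$ uniformly in $j$. Hence, for large $n$,
$$N(\tau)=Z\,\frac{N(\tau)}{\Lambda(\tau)}=Z\,r_n\,(1+o(1)).$$
For every $n$, both $N(\tau)$ and $Zr_n$ lie in $[0,Z/c]$. Dominated convergence therefore gives $\mathbb EN(\tau)-r_n\to0$. ∎

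### Proof of Theorem 1 under (B)

**(a)** By conditioning on the diagonal and using bounded convergence, we may assume that the $a_j$ are deterministic. Fix $K>M$. For large $n$, all $a_j$, and hence $D_n$, lie in $[-K,K]$.

For real $z>K$, apply Lemma 3 with $b_j=z-a_j$:
$$\mathbb E\frac1{z-D_n}=\mathbb E\,\frac{\sum_jW_j}{\sum_j(z-a_j)W_j}+o(1)\longrightarrow\frac{\int(z-x)^{\beta-1}\nu(dx)}{\int(z-x)^\beta\,\nu(dx)}.$$
So every subsequential limit law of $D_n$ satisfies (1) on $(K,\infty)$.

Both sides of (1) are analytic on $\mathbb C\setminus(-\infty,K]$. Indeed, the denominator is positive on $(K,\infty)$, and elsewhere its imaginary part has the sign of $\operatorname{Im}z$. Thus (1) holds on this whole domain. A law is determined by its Stieltjes transform, so all subsequential limits coincide. This proves (a).

The other two parts are routine, and use the same algebra as [DHY].

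**(b)** Since $K>M$ was arbitrary, $\mu$ is supported in $[-M,M]$, and so is determined by its moments. For small $w>0$, the binomial series gives
$$\varphi(w):=\int(1-wx)^\beta\nu(dx)=1-\beta\sum_{k\ge1}c_kw^k.$$
Formula (1) at $z=1/w$ reads
$$\sum_{\ell\ge1}m_\ell w^\ell=-\frac w\beta\,(\log\varphi)'(w)=w\frac d{dw}\sum_{r\ge1}\frac{\beta^{r-1}}r\Big(\sum_{k\ge1}c_kw^k\Big)^r.$$
Comparing coefficients gives the moments.

**(c)** By symmetry, the variables $y_iy_j$ with $i<j$ are orthogonal in $L^2$. By exchangeability, $\mathbb Ey_i^2y_j^2\le1/(n(n-1))$. Therefore
$$\mathbb E\,|y^\top A_ny-D_n|^2\le\frac2{n(n-1)}\,\mathbb E\sum_{i\ne j}|a_{ij}|^2\to0. \tag{5}$$
This completes the proof. ∎

**Remark (the endpoint cases).** The proof of (a) used the law of $\xi$ only through (3). It therefore covers two cases that [DHY] proves separately, in Propositions 4.7 and 3.5.

- If the tail of $\xi$ is slowly varying, Lemma 2 holds verbatim with $\beta=0$. Then (1) gives $\mu=\nu$.
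- If $\xi$ is in the domain of attraction of the normal law, then $\mathbb E[W_1;W_1\le x]$ is slowly varying. Karamata's theorem [BGT, Theorem 1.7.1] gives $h'(t)\sim\mathbb E[W_1;W_1\le1/t]$. By l'Hôpital's rule, (3) holds with $\beta=1$. Then $\mu$ is the point mass at $\int x\,\nu(dx)$.

## 3. Unbounded diagonals

We now prove Theorem 1 under (U). The proof of (c) is unchanged, so only (a) is needed. Again take the $a_j$ deterministic, and fix $q$ with $\beta<q<\min(\kappa,1)$.

Let $S'=W_2+\dots+W_n$. At most one $W_j$ exceeds the sum of the others, so $\mathbb P(W_1>S')\le1/n$. For $0<u\le1$, (2) gives
$$\mathbb P(y_1^2>u)\le\mathbb P(W_1>uS')\le Cu^{-q}\,\mathbb P(W_1>S')\le Cu^{-q}/n.$$
The resulting bound on $\mathbb P(y_1^2>u)$ is trivial for $u>1$. Hence, for any real numbers $t_j$,
$$\mathbb E\min\Big(1,\Big|\sum_jt_jy_j^2\Big|\Big)\le\sum_j\int_0^1\mathbb P(|t_j|y_j^2>u)\,du\le\frac{C}{(1-q)n}\sum_j|t_j|^q. \tag{6}$$
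Taking $t_j=a_j/T$ with $T$ large shows that $(D_n)$ is tight.

Now truncate, as in [DHY]. Put $\chi_T(x)=\max(-T,\min(x,T))$ and $D_n^T=\sum_j\chi_T(a_j)y_j^2$. We have $|x-\chi_T(x)|^q\le T^{q-\kappa}|x|^\kappa$. For nonreal $z$, the function $x\mapsto1/(z-x)$ is bounded and Lipschitz. So (6) gives
$$\limsup_n\Big|\mathbb E\frac1{z-D_n}-\mathbb E\frac1{z-D_n^T}\Big|=O(T^{q-\kappa}).$$

By Section 2, the second expectation converges to the right side of (1) with $x$ replaced by $\chi_T(x)$ in both integrands. Fatou's lemma gives $\int|x|^\kappa\nu(dx)<\infty$, so we may let $T\to\infty$ by dominated convergence. Thus every subsequential limit law of $D_n$ satisfies (1). ∎

**The exponent $\kappa=\beta$ would not suffice.** Take $\bar F(x)=x^{-\beta}$ for $x\ge1$, $a_1=n^{1/\beta}$, and all other $a_j=0$. Then $\nu=\delta_0$ and $n^{-1}\sum_j|a_j|^\beta=1$. The variables $n^{-1/\beta}\sum_jW_j$ are tight, since their Laplace transforms tend to $\exp(-\Gamma(1-\beta)t^\beta)$. So $D_n\ge n^{1/\beta}/\sum_jW_j$ does not tend to $0$ in probability.

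## 4. The density

If $\nu$ is a point mass, (1) gives $\mu=\nu$. Otherwise define
$$U_\pm(x)=\int_{\pm(x-t)>0}|x-t|^{\beta}\,\nu(dt),\qquad V_\pm(x)=\int_{\pm(x-t)>0}|x-t|^{\beta-1}\,\nu(dt).$$
Let $I$ be the closed convex hull of $\operatorname{supp}\nu$.

The next result is [DHY, Theorem 3.7]; the corresponding distribution function appears in [KM]. Integrating (1) before inverting it removes the need for separate arguments about atoms and singular parts.

**Proposition 4.** If $\nu$ is not a point mass, then $\mu$ is absolutely continuous, with density
$$f=\frac{\sin\pi\beta}{\pi}\cdot\frac{U_+V_-+U_-V_+}{U_+^2+U_-^2+2U_+U_-\cos\pi\beta}.$$
The function $f$ is finite almost everywhere, positive in the interior of $I$, and zero elsewhere.

*Proof.* The function $\Phi(z)=\int(z-t)^\beta\nu(dt)$ is continuous on the closed upper half-plane, with boundary values $U_++e^{i\pi\beta}U_-$. It takes values in the sector $0\le\arg\le\pi\beta$. It does not vanish, since $\operatorname{Im}\Phi>0$ off the real line and $U_++U_->0$ on it.

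The right side of (1) is $\beta^{-1}(\log\Phi)'$. So for $a<b$ that are not atoms of $\mu$, Stieltjes inversion gives
$$\mu((a,b])=\frac{\arg\Phi(a)-\arg\Phi(b)}{\pi\beta}.$$

By Tonelli's theorem, $U_\pm(b)-U_\pm(a)=\pm\beta\int_a^bV_\pm$. Hence $V_\pm$ are locally integrable, and $\arg\Phi$ is locally absolutely continuous on $\mathbb R$. Therefore $\mu$ has density $-(\pi\beta)^{-1}\operatorname{Im}(\Phi'/\Phi)=f$.

In the interior of $I$, all of $U_\pm,V_\pm$ are positive. Elsewhere, either $U_+=V_+=0$ or $U_-=V_-=0$. ∎

In particular $\operatorname{supp}\mu=I$, so (1) extends by continuity from above to real $z\notin I$. In [DHY], (1) is written for all $z\notin\operatorname{supp}\nu$. At a real point in a gap of $\operatorname{supp}\nu$ the density is positive, so the left side must be read as a boundary value from above. With that reading, (1) holds there too.

## 5. The $\alpha$-heavy Marčenko–Pastur law

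Lemma 3 does not require the empirical law of the $b_j$ to converge. This shortens the application in [DHY], whose strategy of continuing from the negative axis we keep.

Let $\xi$ be symmetric, let $\mathbf y_1,\dots,\mathbf y_p$ be independent copies of $y$, and let $p/n\to\gamma\in(0,\infty)$. Heiny and Yao [HY] proved that the spectral distribution of $R=(\mathbf y_i^\top\mathbf y_k)_{i,k\le p}$ converges weakly in probability to a deterministic law $H_{\alpha,\gamma}$. Thus, on $\Omega=\mathbb C\setminus[0,\infty)$,
$$s_n(z):=\mathbb E\,[(R-z)^{-1}]_{11}\longrightarrow s(z):=\int\frac{H_{\alpha,\gamma}(dx)}{x-z}.$$
Let $g_n(z)$ be the $(1,1)$ entry of $(\sum_{i\le p}\mathbf y_i\mathbf y_i^\top-z)^{-1}$.

**Theorem 5.** For every $z\in\Omega$,
$$z\,s(z)\,\mathbb E(1+g_n(z))^\beta+\mathbb E(1+g_n(z))^{\beta-1}\longrightarrow0. \tag{7}$$
Moreover, for $0<\eta<\min(x,1)$,
$$H_{\alpha,\gamma}([x-\eta,x+\eta])\le C_{\alpha,\gamma}\,x^{-\alpha/4}\,\eta^{\alpha/2}. \tag{8}$$

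*Proof.* **Negative $z$.** Let $G=(\sum_{i\ge2}\mathbf y_i\mathbf y_i^\top-z)^{-1}$ and $b_j=1+G_{jj}\in[1,1+1/|z|]$. Since $\sum_{i,j}G_{ij}^2\le n/z^2$, estimate (5) applies to $G$. The Schur complement formula, (5), and Lemma 3 conditionally on $G$ give
$$-zs_n(z)=\mathbb E\frac1{1+\mathbf y_1^\top G\mathbf y_1}=\mathbb E\,\frac{n^{-1}\sum_jb_j^{\beta-1}}{n^{-1}\sum_jb_j^\beta}+o(1).$$

Deleting one term $\mathbf y_i\mathbf y_i^\top$ changes the resolvent by a positive semidefinite matrix of rank at most one and norm at most $1/|z|$. It therefore changes the diagonal by at most $1/|z|$ in $\ell^1$, and each of the two averages by $O(1/n)$.

By the Efron–Stein inequality, both averages have variance $O(p/n^2)\to0$. By exchangeability and the same deletion bound, their means are $\mathbb E(1+g_n)^{\beta-1}+O(1/n)$ and $\mathbb E(1+g_n)^\beta+O(1/n)$. Both averages are bounded and the denominator is at least $1$. This proves (7) for $z<0$.

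**General $z$.** The number $g_n(z)$ is an average of numbers $1/(\lambda-z)$ with $\lambda\ge0$. Hence $|g_n|\le1/\operatorname{dist}(z,[0,\infty))$, and
$$\operatorname{Re}(1+g_n)\ge1\quad(\operatorname{Re}z<0),\qquad\frac{\operatorname{Im}\big(z(1+g_n)\big)}{\operatorname{Im}z}\ge1\quad(z\notin\mathbb R). \tag{9}$$
So, locally uniformly in $z$, the values $1+g_n(z)$ stay in a fixed compact subset of $\mathbb C\setminus(-\infty,0]$. The left sides of (7) are therefore analytic and locally uniformly bounded. Vitali's theorem extends (7) to $\Omega$.

**The Hölder bound.** Let $z=x+i\eta$. The preceding bounds give $\eta/|z|\le|1+g_n|\le2/\eta$. Also, $(1+g_n)^\beta$ lies in the sector $0\le\arg\le\pi\beta$. Therefore
$$|\mathbb E(1+g_n)^{\beta-1}|\le(|z|/\eta)^{1-\beta},$$
$$|\mathbb E(1+g_n)^\beta|\ge\cos\tfrac{\pi\beta}2\;\mathbb E|1+g_n|^\beta\ge\cos\tfrac{\pi\beta}2\,(\eta/2)^{1-\beta}\,\mathbb E\operatorname{Im}g_n.$$

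The matrices $R$ and $\sum_i\mathbf y_i\mathbf y_i^\top$ have the same nonzero eigenvalues. So $\mathbb Eg_n$ tends to the Stieltjes transform $\tilde s$ of the probability measure $\gamma H_{\alpha,\gamma}+(1-\gamma)\delta_0$. Now (7) yields
$$\operatorname{Im}s(z)\,\operatorname{Im}\tilde s(z)\le C_\beta\,|z|^{-\beta}\eta^{2\beta-2}.$$
If $m$ denotes the left side of (8), then $\operatorname{Im}s(z)\ge m/(2\eta)$ and $\operatorname{Im}\tilde s(z)\ge\gamma m/(2\eta)$. This proves (8). ∎

Along any subsequence on which $g_n(z)$ converges in distribution to $\psi(z)$, (7) becomes
$$s(z)=-\frac{\mathbb E(1+\psi(z))^{\beta-1}}{z\,\mathbb E(1+\psi(z))^\beta},$$
which is [DHY, Theorem 4.3]. Letting $\eta\downarrow0$ in (8) shows that $H_{\alpha,\gamma}$ has no atoms in $(0,\infty)$, which is [DHY, Proposition 4.5].
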